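\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{prob}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\np}{\textnormal{\textsc{np}}}
\newcommand{\rip}{\textnormal{\textsc{rip}}}
\newcommand{\sat}{\textnormal{\textsc{sat}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cut}{maxcut}

\begin{document}

\title[Certifying RIP is hard for every sparsity gap]{Certifying the restricted isometry property is hard for every sparsity gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
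\maketitle

\begin{abstract}
We study the problem of telling apart matrices with the $(k,\delta)$-Restricted Isometry Property (RIP) from matrices that fail even the $(k/\lambda_1,\lambda_2\delta)$-RIP. Weed proved this problem \np-hard for certain constants $\lambda_1,\lambda_2$ barely larger than $1$, and asked about large ones. We prove it \np-hard for every $\delta\in(0,1)$, \emph{every} $\lambda_1\ge1$, and every $\lambda_2<1+1/\lambda_1$. Consequently, it is \np-hard to approximate the RIP order within any constant factor, the restricted isometry constant within any factor below $2$, and sparse PCA within any factor below $3/2$. We also give a subexponential reduction from 3\sat\ in which both gaps are large at once. It rules out gaps of $\exp((\log p)^{1-\beta})$, for matrices with $p$ columns and any $\beta>0$, unless 3\sat\ can be solved in time $\exp(n^{1-\ep})$ for some $\ep>0$.
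\end{abstract}

\section{Introduction}
Compressed sensing recovers a sparse signal from a small number of linear measurements. Its best known guarantees assume that the measurement matrix nearly preserves the length of every sparse vector~\cite{CanTao05}. We write $\|\cdot\|$ for the Euclidean norm and call a vector \emph{$k$-sparse} if it has no more than $k$ nonzero entries. The number $k$ need not be an integer.

\begin{defin}
We write $X\in\rip(k,\delta)$, and say that $X$ has the \emph{$(k,\delta)$-restricted isometry property}, if every $k$-sparse vector $u$ satisfies
\begin{equation}\label{eq:rip}
(1-\delta)\|u\|^2\le\|Xu\|^2\le(1+\delta)\|u\|^2\,.
\end{equation}
\end{defin}

For instance, $\ell_1$ minimization recovers all $k$-sparse signals when $X\in\rip(k,\delta)$ for some $\delta<1/3$~\cite{CaiZha13}. Good measurement matrices are usually drawn at random, so one would like to check a matrix after drawing it. A check that loses a constant factor in $k$ or in $\delta$ would be good enough for most purposes. This leads to the following problem.

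\begin{prob}\label{prob:gap}
The constants $\delta\in(0,1)$, $\lambda_1\ge1$ and $\lambda_2>1$ are fixed. The input is a rational matrix $X$ and an integer $k$, with the promise that either $X\in\rip(k,\delta)$ or $X\notin\rip(k/\lambda_1,\lambda_2\delta)$. Decide which is the case.
\end{prob}

Weed~\cite{Wee18} proved that for each $\delta$ there \emph{exist} $\lambda_1,\lambda_2>1$ for which Problem~\ref{prob:gap} is \np-hard. The constants in his reduction exceed $1$ by at most $10^{-10}$. His theorem is therefore compatible with an efficient certificate that gives up one percent of the sparsity, and he asked whether \np-hardness persists for large $\lambda_1$ and $\lambda_2$.

In this work, we show that $\lambda_1$ can be arbitrarily large, and that $\lambda_2$ can be anything below $1+1/\lambda_1$. We do not obtain \np-hardness for arbitrarily large $\lambda_2$. We do obtain hardness with both parameters large, and even growing almost polynomially, by a reduction from 3\sat\ that runs in subexponential time.

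Two optimization problems go with Problem~\ref{prob:gap}.

\begin{prob}\label{prob:order}
For fixed $\delta\in(0,1)$, compute the \emph{order} of $X$, the largest integer $k$ with $X\in\rip(k,\delta)$.
\end{prob}
\begin{prob}\label{prob:constant}
Given $X$ and $k$, compute the \emph{restricted isometry constant} $\delta_k(X)$, the least $\delta$ with $X\in\rip(k,\delta)$.
\end{prob}

Our proofs pass through \emph{sparse PCA}, the problem of computing
\begin{equation*}
\Lambda_k(A)=\max\{u^\top Au:\|u\|=1,\ u\text{ is $k$-sparse}\}
\end{equation*}
for a positive semidefinite matrix $A$.

\subsection{Gap hardness}
We start from two known gap problems. An expectation over a finite set or list always refers to the uniform distribution, and the size of a formula is its number of variables plus its number of clauses.

The first problem asks whether a subspace contains a vector with a large coordinate in many of its blocks.

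\begin{prop}[Bri\"et, Regev and Saket~\cite{BRS17}, following~\cite{GRSW16}]\label{prop:subspace}
For every $\tau\in(0,1)$ there are an integer $R$ and a polynomial-time algorithm that maps a 3\sat\ formula $\phi$ to a finite set $V$ and a rational basis of a subspace $\cH\subseteq(\RR^R)^V$ with the following properties.
\begin{itemize}
\item If $\phi$ is satisfiable, then $\cH$ contains a vector $b=(b_v)_{v\in V}$ in which every $b_v$ is a standard basis vector.
\item If $\phi$ is unsatisfiable, then $\EE_v\|b_v\|_\infty\le\tau\,(\EE_v\|b_v\|^2)^{1/2}$ for all $b\in\cH$.
\end{itemize}
\end{prop}

This is a special case of the reduction in~\cite[Section 3]{BRS17}. It is not displayed there in this form, so we derive it from smooth label cover in the Appendix.

The second problem is gap Max-Cut. Write $\cut(G)$ for the largest number of edges in a cut of the graph $G$.

\begin{prop}[\cite{BenSud08,Din07,PapYan91}]\label{prop:maxcut}
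There are rational constants $\alpha>0$ and $\Delta\ge1$ and a polynomial-time algorithm with the following behavior. It maps a 3\sat\ formula $\phi$ of size $n$ to a graph $G=(V,E)$ and a number $h\in[0,|E|]$. The graph has maximum degree at most $\Delta$ and has $m$ vertices, where $n\le m\le n(\log n)^{O(1)}$. If $\phi$ is satisfiable then $\cut(G)\ge h$, and otherwise $\cut(G)\le h-\alpha m$.
\end{prop}

This is the quasilinear \textsc{pcp} theorem of Dinur and of Ben-Sasson and Sudan, composed with the linear-size reductions of Papadimitriou and Yannakakis to bounded-degree Max-Cut. The bound $m\ge n$ is arranged by taking disjoint copies.

\subsection{Main results}
All of our reductions are deterministic.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$ and $\lambda_1\ge1$.
\begin{enumerate}
\item[(a)] Problem~\ref{prob:gap} is \np-hard whenever $1<\lambda_2<1+\dfrac1{\lambda_1}$.
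\item[(b)] If $1<\lambda_2<1+\dfrac{1-\delta}{(1+\delta)\lambda_1}$, then it is \np-hard even for matrices that satisfy $\|Xu\|^2\le(1+\delta)\|u\|^2$ for all $u$.
\end{enumerate}
\end{theorem}

Part (b) has the same restriction on $X$ as the main theorem of~\cite{Wee18}, so that only the lower bound in~\eqref{eq:rip} can fail. It strengthens that theorem from some $\lambda_1>1$ to every $\lambda_1$. As an example of part (a), it is \np-hard to distinguish $\delta_k(X)\le0.17$ from $\delta_k(X)>1/3$. Thus the recovery condition quoted above cannot be certified efficiently, unless $\textsc{p}=\np$, even for matrices that meet it with almost a factor of two to spare.

\begin{cor}\label{cor:order}
For every $\delta\in(0,1)$, Problem~\ref{prob:order} is \np-hard to approximate within any constant factor.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\lambda_1$ equal to the desired factor. The order of $X$ is at least $k$ in one case and is less than $k/\lambda_1$ in the other.
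\end{proof}

\begin{cor}\label{cor:constant}
Problem~\ref{prob:constant} is \np-hard to approximate within any constant factor below $2$. Sparse PCA is \np-hard to approximate within any constant factor below $3/2$.
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{thm:main}(a) with $\lambda_1=1$. For the second, take $\lambda=1$ in Proposition~\ref{prop:core} below, and let $\mu$ and $\ep$ be small.
\end{proof}

Our second theorem uses more time and produces much larger gaps.

\begin{theorem}\label{thm:large}
Fix a rational $\ep\in(0,1/11)$. There is an algorithm that maps a 3\sat\ formula $\phi$ of size $n$, in time $\exp(n^{1-\ep+o(1)})$, to a rational square matrix $X$ with $\|X\|_\op\le1$ and an integer $k$. For some $L\ge\exp(n^{1-11\ep-o(1)})$, they have the following properties.
\begin{itemize}
\item If $\phi$ is unsatisfiable, then $X\in\rip(k,1/L)$.
\item If $\phi$ is satisfiable, then $X\notin\rip(k/L,1-1/L)$.
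\end{itemize}
\end{theorem}

\begin{cor}\label{cor:large}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose Problem~\ref{prob:gap} can be solved in polynomial time for some constants $\delta,\lambda_1,\lambda_2$ with $\lambda_2\delta<1$. Then 3\sat\ can be solved in time $\exp(O(n^c))$ for every $c>10/11$.
\item[(b)] Suppose there is no $\ep>0$ for which 3\sat\ can be solved in time $\exp(O(n^{1-\ep}))$. Fix $\beta\in(0,1)$, and for a matrix with $p$ columns put $L_p=\exp((\log p)^{1-\beta})$. Then no polynomial-time algorithm distinguishes $X\in\rip(k,1/L_p)$ from $X\notin\rip(k/L_p,1-1/L_p)$.
\end{enumerate}
\end{cor}
\begin{proof}
Both conclusions of Theorem~\ref{thm:large} survive if $L$ is decreased. For (a), choose $\ep<1/11$ with $1-\ep<c$. For large $n$ we have $L\ge\max\{\lambda_1,1/\delta,1/(1-\lambda_2\delta)\}$, so the output is an instance of Problem~\ref{prob:gap}. For (b), choose $\ep$ with $1-11\ep>(1-\ep)(1-\beta)$. The running time gives $\log p\le n^{1-\ep+o(1)}$, so $L\ge L_p$ for large $n$. In both parts, a polynomial-time algorithm would decide $\phi$ in time $\exp(n^{1-\ep+o(1)})$.
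\end{proof}

Part (b) also applies to sparse PCA, through the positive semidefinite matrix $I-X^\top X$.

\subsection{Proof strategy}
Both proofs build a subspace that contains a vector close to a sparse one when $\phi$ is satisfiable. The difficulty is that a subspace defined by local constraints may contain concentrated vectors even when $\phi$ is unsatisfiable. Such vectors can live on a small part of the instance and say nothing about the formula.

For Theorem~\ref{thm:main}, we allow these vectors and make use of their signs. We build a subspace $\cF$ of functions with mean zero. If $\phi$ is satisfiable, then $\cF$ contains the centered indicator of a small set, a function with a very skewed distribution. If $\phi$ is unsatisfiable, then every function in $\cF$ has a nearly symmetric distribution, however concentrated it may be. We add together a quadratic form that rewards closeness to $\cF$ and one that rewards a large mean. The indicator collects both rewards. An elementary inequality shows that, in the symmetric case, a sparse vector can collect no more than the larger of the two. The sparsity gap enters only through the relative weight of the rewards, which is why it can be arbitrary.

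For Theorem~\ref{thm:large}, we remove the concentrated vectors altogether. We split the vertices of a graph into groups of size about $d$ and encode a cut of each group as a unit vector in $\RR^d$. A cut of the whole graph becomes a tensor product, whose dimension is exponential only in the number of groups. We then apply a long random sequence of weak measurements to this tensor. The encoding of a large cut biases each outcome slightly more, on average, than any vector can when no large cut exists. These small advantages accumulate to an exponential gap in how concentrated the sequence of outcomes can be. The argument uses only real linear algebra.

\subsection{Prior work}
Exact certification was shown to be \np-hard in~\cite{BanDob13,TilPfe14}. Weed~\cite{Wee18} gave the first \np-hardness result with constant $\delta$ and constant gaps, and to our knowledge his constants have not been improved since; see also the recent account in~\cite{THZ26}. For sparse PCA, Chan, Papailiopoulos and Rubinstein~\cite{CPR16} proved \np-hardness within an unspecified factor close to $1$. Bhattiprolu, Guruswami, Lee and Ren~\cite{BGLR24} proved that the sparsest nonzero vector in a real subspace is \np-hard to approximate within any constant, under randomized reductions. That result concerns exact kernel vectors and does not assert~\eqref{eq:rip} with a constant $\delta<1$.

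Large gaps have been known under other assumptions. Natarajan and Wu~\cite{NatWu14} obtain all constant gaps from the small-set expansion hypothesis, and~\cite{CPR16} does the same for sparse PCA. Hardness results based on planted subgraph problems, including some with polynomial gaps, appear in~\cite{KoiZou14,WanBerPla16,THZ26}. Theorem~\ref{thm:main} needs none of these assumptions. Corollary~\ref{cor:large} is formally incomparable with those results, since it rests only on the worst-case complexity of 3\sat. We do not assume the exponential time hypothesis, whose refutation has recently been announced~\cite{Ope26}. The assumption in Corollary~\ref{cor:large}(b) is weaker; for recent use of a weakened hypothesis of this kind, see~\cite{KarMin26}. Theorem~\ref{thm:large} itself is unconditional.

Several of our ingredients are borrowed. A reward for correlation with the all-ones vector is used in~\cite{CPR16}, and a related device in~\cite{Wee18}. Combining smooth label cover with a central limit theorem is the method of~\cite{GRSW16,BRS17}, and the biased product measure is familiar from~\cite{DinSaf05}. What we add in Section~\ref{sec:main} is the use of symmetry to keep the two rewards from adding up. Section~\ref{sec:large} is inspired by short unentangled quantum proofs for 3\sat~\cite{ABDFS09,HarMon13} and by their use for the $2\to4$ norm in~\cite{BBHKSZ12}, where hypercontractivity is also related to the absence of sparse vectors. Bounding a moment one measurement at a time is a standard device, close to the multiplicativity argument of~\cite{Kin03}. Manurangsi~\cite{Man17} obtained almost-polynomial gaps for densest $k$-subgraph by a different subexponential reduction. The test in Section~\ref{sec:tests} and its amplification appear to be new.

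\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Proof overview}
The theorem follows from a statement about sparse PCA.

\begin{prop}\label{prop:core}
Fix rational numbers $\lambda\ge1$, $\mu\in(0,1/2]$ and $\ep>0$ with $\lambda\mu\le1$, and put $\kappa=1/(2\lambda\mu)$. From a 3\sat\ formula $\phi$ one can compute in polynomial time a rational $p\times p$ matrix $A$ such that $s=\mu p$ and $\lambda s$ are integers and the following properties hold.
\begin{enumerate}
\item $A=P+\kappa J$, where $P$ and $J$ are rational orthogonal projections, also computed by the algorithm, and $PJ=0$.
\item If $\phi$ is satisfiable, then $\Lambda_s(A)\ge1-\mu+\frac1{2\lambda}$.
\item If $\phi$ is unsatisfiable, then $\Lambda_{\lambda s}(A)\le1+\ep$.
\end{enumerate}
\end{prop}

Section~\ref{sec:defA} constructs $A$ and checks the first two properties. Section~\ref{sec:prop3} proves the third, and Section~\ref{sec:toX} converts $A$ into a measurement matrix.

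\subsection{Definition of $A$}\label{sec:defA}
Let $C_0\ge1$ be the absolute constant of Lemma~\ref{lem:symmetric} below. Apply Proposition~\ref{prop:subspace} with a constant $\tau\in(0,1)$ satisfying $5C_0\tau/\mu\le\ep$, and let $R$, $V$ and $\cH$ be the result. Let $q$ be a common denominator of $\mu$ and $\lambda\mu$. For $z\in[q]^R$ and $i\in[R]$, set
\begin{equation*}
\xi_i(z)=\frac{\1\{z_i\le\mu q\}-\mu}{\sqrt{\mu(1-\mu)}}\,.
\end{equation*}
For uniform $z$, these are independent standardized Bernoulli variables.

The coordinates of our matrix are the points of $\Omega=V\times[q]^R$. Thus $p=|V|q^R$ is polynomial in the size of $\phi$, and $\mu p$ and $\lambda\mu p$ are integers. We regard vectors in $\RR^p$ as functions on $\Omega$ and use the inner product $\EE[fg]$. This rescaling affects neither orthogonal projections nor Rayleigh quotients. For $b\in\cH$, define
\begin{equation*}
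f_b(v,z)=\sum_{i=1}^Rb_v(i)\,\xi_i(z)\,,
\end{equation*}
and let $\cF=\{f_b:b\in\cH\}$. Then $\EE f_b=0$ and $\EE f_b^2=\EE_v\|b_v\|^2$.

Let $P$ be the orthogonal projection onto $\cF$, let $J$ be the orthogonal projection onto the constants, and put $A=P+\kappa J$. Clearing the common factor $\sqrt{\mu(1-\mu)}$ gives a rational basis of $\cF$, so $P$ is rational and can be computed in polynomial time. This proves Property~1.

For Property~2, suppose $\phi$ is satisfiable, and take $b\in\cH$ with $b_v=e_{i(v)}$ for all $v$. The set $S=\{(v,z):z_{i(v)}\le\mu q\}$ has $s$ elements. The function $u=\1_S/\sqrt\mu$ has norm one, and
\begin{equation*}
u=\sqrt\mu+\sqrt{1-\mu}\,f_b\,.
\end{equation*}
Hence $\EE[u\cdot Au]=\kappa\mu+1-\mu=1-\mu+\frac1{2\lambda}$.

\subsection{Proof of Property~3}\label{sec:prop3}
Write $y_+=\max\{y,0\}$. The key point is that a symmetric random variable $Y$ satisfies $\EE((c+Y)^2-2c^2)_+\le\EE Y^2$ for every constant $c$. We need the following approximate version, which is proved in the Appendix.

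\begin{lemma}\label{lem:symmetric}
There is an absolute constant $C_0$ such that, for all $c\in\RR$ and $w\in\RR^R$,
\begin{equation*}
\EE\Big(\Big(c+\sum_iw_i\xi_i\Big)^2-2c^2\Big)_+\le\|w\|^2+5C_0\,|c|\,\mu^{-1/2}\|w\|_\infty\,.
\end{equation*}
\end{lemma}

Suppose $\phi$ is unsatisfiable, and let $S\subseteq\Omega$ have at most $\lambda s$ elements, so that $\EE\1_S\le\lambda\mu$. We have $A=BB^*$, where $B:\RR\oplus\cF\to\RR^\Omega$ is given by $B(a,f)=\sqrt\kappa\,a+f$. The largest Rayleigh quotient of $A$ on functions supported in $S$ is therefore
\begin{equation}\label{eq:dual}
\|\1_SB\|_\op^2=\max\big\{\EE[\1_S\,(\sqrt\kappa\,a+f)^2]:f\in\cF,\ a^2+\EE f^2=1\big\}\,.
\end{equation}
Fix such a pair $(a,f)$ with $f=f_b$, and put $c=\sqrt\kappa\,a$. Then $2c^2\lambda\mu=a^2$ and $|c|\le\mu^{-1/2}$. Applying Lemma~\ref{lem:symmetric} for each $v$, with $w=b_v$, gives
\begin{align*}
\EE[\1_S(c+f)^2]&\le2c^2\,\EE\1_S+\EE\big((c+f)^2-2c^2\big)_+\\
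&\le a^2+\EE f^2+5C_0\mu^{-1}\,\EE_v\|b_v\|_\infty\,.
\end{align*}
By Proposition~\ref{prop:subspace}, $\EE_v\|b_v\|_\infty\le\tau(\EE f^2)^{1/2}\le\tau$. So~\eqref{eq:dual} is at most $1+\ep$, and Proposition~\ref{prop:core} is proved.

\subsection{From $A$ to a measurement matrix}\label{sec:toX}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:core} with a rational $\lambda\ge\lambda_1$ and set $k=\lambda s$, so that $s\le k/\lambda_1$. Let $\delta'\in(0,\delta)$ be rational, and write
\begin{equation*}
\Theta=\frac{1-\mu+1/(2\lambda)}{1+\ep}\,.
\end{equation*}

For part (a), consider the positive semidefinite matrix
\begin{equation*}
Q=(1-\delta')I+\frac{2\delta'}{1+\ep}A\,.
\end{equation*}
If $\phi$ is unsatisfiable, then $u^\top Qu\in[1-\delta',1+\delta']$ for every $k$-sparse unit vector $u$. If $\phi$ is satisfiable, then some $s$-sparse unit vector has $u^\top Qu\ge1-\delta'+2\delta'\Theta$. As $\delta'\to\delta$, $\lambda\to\lambda_1$ and $\mu,\ep\to0$, this bound tends to $1+\delta(1+1/\lambda_1)$. We may therefore fix the constants so that it exceeds $1+\lambda_2\delta$.

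For part (b), take $\mu=\delta'/((1+\delta')\lambda)$. Then $\mu\le1/2$, $\lambda\mu\le1$, and $\|A\|_\op=\kappa=(1+\delta')/(2\delta')$. Hence
\begin{equation*}
Q=(1+\delta')I-\frac{2\delta'}{1+\ep}A
\end{equation*}
satisfies $0\preceq Q\preceq(1+\delta')I$. If $\phi$ is unsatisfiable, then again $u^\top Qu\in[1-\delta',1+\delta']$ for every $k$-sparse unit vector. If $\phi$ is satisfiable, then some $s$-sparse unit vector has $u^\top Qu\le1+\delta'-2\delta'\Theta$. As $\delta'\to\delta$, $\lambda\to\lambda_1$ and $\ep\to0$, this bound tends to
\begin{equation*}
1-\delta\Big(1+\frac1{\lambda_1}-\frac{2\delta}{(1+\delta)\lambda_1}\Big)=1-\delta\Big(1+\frac{1-\delta}{(1+\delta)\lambda_1}\Big)\,.
\end{equation*}
We fix the constants so that it is less than $1-\lambda_2\delta$.

In both parts, $Q=q_1J+q_2P+q_3(I-J-P)$ for nonnegative constants $q_i$ that do not depend on $\phi$. Let
\begin{equation*}
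X=x_1J+x_2P+x_3(I-J-P)\,,
\end{equation*}
where $x_i$ is a rational approximation to $\sqrt{q_i}$. Then $\|X^\top X-Q\|_\op\le\max_i|x_i^2-q_i|$. Each of the bounds above holds with constant slack relative to what the theorem requires, since $\delta'<\delta$. So for sufficiently accurate constants $x_i$, we have $X\in\rip(k,\delta)$ when $\phi$ is unsatisfiable and $X\notin\rip(k/\lambda_1,\lambda_2\delta)$ when $\phi$ is satisfiable. In part (b) we also have $X^\top X\preceq(1+\delta)I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

\subsection{Proof overview}
Let $G$, $m$ and $h$ be given by Proposition~\ref{prop:maxcut}, and put $d=\lceil m^\ep\rceil$. We may assume that $n$ is large. After adding fewer than $d$ isolated vertices and halving $\alpha$, we have $m=r(d-1)$ for an integer $r$.

We will construct a linear isometry $U$ from $(\RR^d)^{\otimes r}$ into the functions on a finite set. When $\phi$ is satisfiable, some function in the range of $U$ has almost all of its mass on a small set. When $\phi$ is unsatisfiable, every function in the range has almost no mass on any set that is even much larger. The matrix $X$ will approximate $I-UU^*$.

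Section~\ref{sec:tests} gives a single test with a gap of relative size $\Theta(d^{-2})$. Section~\ref{sec:defU} defines $U$ by repeating this test, and Section~\ref{sec:conc} proves the two claims about mass.

\subsection{A test with a small gap}\label{sec:tests}
Call the $r$ tensor factors \emph{registers}, and index the coordinates of each by $0,\dots,d-1$. Identify the vertices of $G$ with the pairs $(\ell,i)$, where $\ell\in[r]$ and $1\le i\le d-1$. For $i\ne j$, let $Y^\ell_{ij}$ act as $e_ie_j^\top+e_je_i^\top$ on register $\ell$ and as the identity on the others. For a vertex $v=(\ell,i)$, put $Y_v=Y^\ell_{0i}$. Set
\begin{equation*}
K=\lceil\Delta(1+\Delta/\alpha)d\rceil\,,\qquad N=Kr\binom d2\,.
\end{equation*}
The list $\cO$ of \emph{tests} contains
\begin{itemize}
\item $K$ copies of $Y^\ell_{ij}$ for each $\ell$ and each $i<j$, and
\item one copy of $(Y_v-Y_w)/2$ for each edge $vw$.
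\end{itemize}
Each test is a symmetric matrix of norm at most one that involves at most two registers. We have $|\cO|=N+|E|\le2N$. Each register is involved in at most $K\binom d2+\Delta d\le2N/r$ tests, which is at most a $2/r$ fraction of $\cO$.

A \emph{state} is a positive semidefinite operator $\rho$ of trace one on $(\RR^d)^{\otimes r}$. Its \emph{gain} is
\begin{equation*}
g(\rho)=\EE_{O\in\cO}\big[\tr(\rho O)^2\big]\,.
\end{equation*}
Define
\begin{equation*}
g_1=\frac{4(N+h)}{d^2|\cO|}\in\Big[\frac2{d^2},\frac4{d^2}\Big]\,,\qquad\gamma=\frac{\alpha m}{2(N+h)}=\Theta(d^{-2})\,.
\end{equation*}
In particular $\gamma\le1$ for large $n$.

\begin{prop}\label{prop:gain}
If $\phi$ is satisfiable, there is a unit vector $\psi=x^1\otimes\dots\otimes x^r$ with $g(\psi\psi^\top)\ge g_1$ and $|\psi^\top O\psi|\le2/d$ for all $O\in\cO$. If $\phi$ is unsatisfiable, then $g(\rho)\le(1-\gamma)g_1$ for every state $\rho$.
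\end{prop}
\begin{proof}
Let $\rho^\ell$ be the partial trace of $\rho$ over all registers other than $\ell$. It is a $d\times d$ positive semidefinite matrix of trace one, and $\tr(\rho Y^\ell_{ij})=2\rho^\ell_{ij}$. Put $y^\ell=d\rho^\ell$, and write $y_v=y^\ell_{0i}$ for $v=(\ell,i)$. Then
\begin{equation}\label{eq:gain}
d^2|\cO|\,g(\rho)=2K\sum_\ell\sum_{i\ne j}(y^\ell_{ij})^2+\sum_{vw\in E}(y_v-y_w)^2\,.
\end{equation}

Suppose $\sigma\in\{\pm1\}^V$ cuts at least $h$ edges. Take $x^\ell=d^{-1/2}(1,\sigma_{(\ell,1)},\dots,\sigma_{(\ell,d-1)})$. Then every $y^\ell_{ij}$ is $\pm1$ and $y_v=\sigma_v$. So~\eqref{eq:gain} is at least $4N+4h$, and $|\psi^\top O\psi|\le2/d$ for every test.

Now suppose $\cut(G)\le h-\alpha m$, and let $\rho$ be arbitrary. Put $D_\ell=\sum_i(y^\ell_{ii}-1)^2$. Since $(y^\ell_{ij})^2\le y^\ell_{ii}y^\ell_{jj}$ and $\tr y^\ell=d$,
\begin{equation*}
\sum_{i\ne j}(y^\ell_{ij})^2\le d^2-\sum_i(y^\ell_{ii})^2=d(d-1)-D_\ell\,.
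\end{equation*}
The first term of~\eqref{eq:gain} is therefore at most $4N-2K\sum_\ell D_\ell$.

For the second term, write $y_v=y'_v+y''_v$, where $y'_v$ is the point of $[-1,1]$ nearest to $y_v$. For $v=(\ell,i)$ we have $|y_v|\le(y^\ell_{00}+y^\ell_{ii})/2$, so
\begin{equation*}
(y''_v)^2\le\tfrac12\big((y^\ell_{00}-1)^2+(y^\ell_{ii}-1)^2\big)\,.
\end{equation*}
Summing over $v$ and using the degree bound,
\begin{equation*}
\sum_{vw\in E}(y''_v-y''_w)^2\le2\Delta\sum_v(y''_v)^2\le\Delta d\sum_\ell D_\ell\,.
\end{equation*}
A convex function on a cube is maximized at a vertex, so
\begin{equation*}
\sum_{vw\in E}(y'_v-y'_w)^2\le4\cut(G)\le2\Delta m\,.
\end{equation*}
The inequality $(a+b)^2\le(1+\alpha/\Delta)a^2+(1+\Delta/\alpha)b^2$ now bounds the second term of~\eqref{eq:gain} by $4\cut(G)+2\alpha m+K\sum_\ell D_\ell$. Altogether, \eqref{eq:gain} is at most $4(N+h)-2\alpha m=(1-\gamma)\cdot4(N+h)$.
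\end{proof}

\subsection{Definition of $U$}\label{sec:defU}
Let $\eta$ be a power of $1/2$ with $\gamma/32\le\eta^2\le\gamma/8$, and set
\begin{equation*}
\theta=\gamma/8\,,\qquad T=\lfloor\gamma r/64\rfloor\,,\qquad\Gamma=T\eta^2g_1/2\,.
\end{equation*}
Since $\gamma r=\Theta(m/d^3)\to\infty$, we have
\begin{equation}\label{eq:size}
\Gamma\gamma^2=\Theta(r/d^{10})=\Theta(m/d^{11})\,.
\end{equation}

Let $\Omega=(\cO\times\{\pm1\})^T$, and write its elements as $\omega=(O_t,z_t)_{t\le T}$. Call $O_t$ \emph{fresh} if it shares no register with any of $O_1,\dots,O_{t-1}$. Put $O'_t=O_t$ if $O_t$ is fresh, and $O'_t=0$ otherwise. Define
\begin{equation*}
M_t(\omega)=\prod_{j\le t}(I+\eta z_jO'_j)\,,\qquad0\le t\le T\,.
\end{equation*}
The factors are positive definite, and they commute because the nonzero $O'_j$ act on disjoint registers. Averaging over the signs shows that $\EE_\omega M_T=I$. Thus, for a unit vector $\psi$, the function
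\begin{equation*}
F_\psi(\omega)=\psi^\top M_T(\omega)\psi
\end{equation*}
is a probability density on $\Omega$.

Let $\Xi$ be a list of vectors in $\{\pm1\}^{d^r}$ whose coordinates are $4$-wise independent and unbiased. The standard construction from polynomials of degree at most three, over a field of characteristic two, gives $d^r\le|\Xi|\le(2d^r)^4$. For every vector $w$ we have $\EE_\xi\langle\xi,w\rangle^2=\|w\|^2$ and $\EE_\xi\langle\xi,w\rangle^4\le3\|w\|^4$. By H\"older's inequality,
\begin{equation}\label{eq:khintchine}
\EE_\xi|\langle\xi,w\rangle|^{2+2\theta}\le3^\theta\|w\|^{2+2\theta}\,.
\end{equation}
Finally, define a function $U\psi$ on $\Omega\times\Xi$ by
\begin{equation*}
(U\psi)(\omega,\xi)=\big\langle\xi,M_T(\omega)^{1/2}\psi\big\rangle\,.
\end{equation*}
Then $\EE_\xi(U\psi)^2=F_\psi$, so $U$ is an isometry into $L^2(\Omega\times\Xi)$. The number of coordinates is $p=(2|\cO|)^T|\Xi|$, and $\log p=O(r\log m)$.

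\subsection{Verification of the concentration bounds}\label{sec:conc}
We use two scalar estimates, proved in the Appendix.

\begin{lemma}\label{lem:taylor}
Let $0<\theta<1$ and $|x|<1$, and let $z$ be a uniform sign. Then
\begin{equation*}
\EE(1+zx)^{1+\theta}\le1+\frac{\theta(1+\theta)x^2}{2(1-x^2)}\,,\qquad\EE(1+zx)^{1-\theta}\le1-\frac{\theta(1-\theta)x^2}2\,.
\end{equation*}
\end{lemma}

\begin{prop}\label{prop:moments}
If $\phi$ is unsatisfiable, then every unit vector $\psi$ satisfies
\begin{equation*}
\EE F_\psi^{1+\theta}\le\exp\big(\theta\Gamma(1-2\gamma/3)\big)\,.
\end{equation*}
If $\phi$ is satisfiable, then the vector $\psi$ of Proposition~\ref{prop:gain} satisfies
\begin{equation*}
\EE F_\psi^{1-\theta}\le\exp\big(-\theta\Gamma(1-\gamma/4)\big)\,.
\end{equation*}
\end{prop}
\begin{proof}
Put $F_t=\psi^\top M_t\psi$, so that $F_0=1$ and $F_T=F_\psi$. The operator
\begin{equation*}
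\rho_t=F_t^{-1}M_t^{1/2}\psi\psi^\top M_t^{1/2}
\end{equation*}
is a state that depends only on the first $t$ steps of $\omega$. Since $O'_t$ commutes with $M_{t-1}^{1/2}$,
\begin{equation}\label{eq:step}
F_t=F_{t-1}(1+\eta z_ta_t)\,,\qquad\text{where }a_t=\tr(\rho_{t-1}O'_t)\in[-1,1]\,.
\end{equation}
The number $a_t$ does not depend on $z_t$. Write $\EE_t$ for expectation conditional on the first $t-1$ steps.

Suppose $\phi$ is unsatisfiable. We always have $a_t^2\le\tr(\rho_{t-1}O_t)^2$, and $O_t$ is uniform and independent of $\rho_{t-1}$. Hence $\EE_ta_t^2\le g(\rho_{t-1})\le(1-\gamma)g_1$. By~\eqref{eq:step} and Lemma~\ref{lem:taylor},
\begin{equation*}
\EE_tF_t^{1+\theta}\le F_{t-1}^{1+\theta}\exp\Big(\frac{\theta\eta^2g_1}2\cdot\frac{(1+\theta)(1-\gamma)}{1-\eta^2}\Big)\,.
\end{equation*}
Our choices give $(1+\theta)/(1-\eta^2)\le1+2\gamma/7$, so the last fraction is at most $1-2\gamma/3$. Iterating over $t$ proves the first bound.

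Now suppose $\phi$ is satisfiable. The vector $\psi$ is a tensor product, and $M_{t-1}^{1/2}$ acts only on registers of earlier tests. So $a_t=\psi^\top O_t\psi$ whenever $O_t$ is fresh. The earlier tests occupy at most $2T$ registers, so at most a $4T/r$ fraction of $\cO$ fails to be fresh. By Proposition~\ref{prop:gain},
\begin{equation*}
\EE_ta_t^2\ge g_1-\frac{4T}r\cdot\frac4{d^2}\ge g_1\Big(1-\frac{8T}r\Big)\ge g_1\Big(1-\frac\gamma8\Big)\,.
\end{equation*}
Lemma~\ref{lem:taylor} gives
\begin{equation*}
\EE_tF_t^{1-\theta}\le F_{t-1}^{1-\theta}\exp\Big(-\frac{\theta\eta^2g_1}2\Big(1-\frac\gamma8\Big)^2\Big)\,,
\end{equation*}
and the second bound follows by iterating.
\end{proof}

Define
\begin{equation*}
\nu_0=e^{-\Gamma(1-\gamma/3)}\,,\qquad\nu_1=e^{-\Gamma(1-\gamma/2)}\,,\qquad L_0=e^{\theta\Gamma\gamma/12}\,.
\end{equation*}
Note that $\nu_1/\nu_0=e^{\Gamma\gamma/6}\ge L_0$.

\begin{prop}\label{prop:mass}
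If $\phi$ is satisfiable, there are a unit vector $\psi$ and a set $S\subseteq\Omega\times\Xi$ with $|S|\le\nu_0p$ and $\EE[\1_S(U\psi)^2]\ge1-1/L_0$. If $\phi$ is unsatisfiable, then $\EE[\1_S(U\psi)^2]\le3/L_0$ for every unit vector $\psi$ and every set $S$ with $|S|\le\nu_1p$.
\end{prop}
\begin{proof}
In the satisfiable case, take $\psi$ from Proposition~\ref{prop:gain} and let $S=\{\omega:F_\psi(\omega)\ge1/\nu_0\}\times\Xi$. Markov's inequality gives $|S|\le\nu_0p$. The mass outside $S$ is
\begin{equation*}
\EE\big[F_\psi\1\{F_\psi<1/\nu_0\}\big]\le\nu_0^{-\theta}\,\EE F_\psi^{1-\theta}\le e^{\theta\Gamma(\gamma/4-\gamma/3)}=1/L_0\,.
\end{equation*}
In the unsatisfiable case, \eqref{eq:khintchine} gives $\EE|U\psi|^{2+2\theta}\le3^\theta\,\EE F_\psi^{1+\theta}$. By H\"older's inequality and Proposition~\ref{prop:moments},
\begin{equation*}
\EE[\1_S(U\psi)^2]\le\Big(3\,\nu_1\,e^{\Gamma(1-2\gamma/3)}\Big)^{\theta/(1+\theta)}=\big(3e^{-\Gamma\gamma/6}\big)^{\theta/(1+\theta)}\le3/L_0\,.\qedhere
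\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $X_0=I-UU^*$, the orthogonal projection onto the complement of the range of $U$. Since $\Gamma\le T$, we have $\nu_1p\ge(2|\cO|/e)^T\ge4$. So we can compute an integer $k$ with $\nu_1p/2\le k\le\nu_1p$. Norms in the next two paragraphs are those of $L^2(\Omega\times\Xi)$.

Suppose $\phi$ is unsatisfiable, and let $u$ be supported on a set $S$ with $|S|\le k$. By Proposition~\ref{prop:mass}, $\|U^*u\|^2\le\|\1_SU\|_\op^2\|u\|^2\le(3/L_0)\|u\|^2$. Hence $\|X_0u\|^2\ge(1-3/L_0)\|u\|^2$.

Suppose $\phi$ is satisfiable, and let $u=\1_SU\psi$ with $S$ and $\psi$ as in Proposition~\ref{prop:mass}. This vector is $(2k/L_0)$-sparse. Moreover $\|U^*u\|\ge\langle u,U\psi\rangle=\|u\|^2$, so
\begin{equation*}
\|X_0u\|^2\le\|u\|^2(1-\|u\|^2)\le\|u\|^2/L_0\,.
\end{equation*}

It remains to round $X_0$. The square roots $(I+\eta z_tO'_t)^{1/2}$ are given by geometrically convergent binomial series, and $L_0\le e^T\le p$. In time polynomial in $p$, we can therefore compute a rational matrix $\tilde X$ with $\|\tilde X-X_0\|_\op\le\tau$, where $\tau=1/(6p)$. Put $X=(1-\tau)\tilde X$. Then $\|X\|_\op\le1$ and $\|X-X_0\|_\op\le2\tau$, so
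\begin{equation*}
\big|\|Xu\|^2-\|X_0u\|^2\big|\le4\tau\|u\|^2\le\|u\|^2/L_0\quad\text{for all }u\,.
\end{equation*}

Take $L=L_0/4$. If $\phi$ is unsatisfiable, then $X\in\rip(k,1/L)$. If $\phi$ is satisfiable, then a nonzero $(k/L)$-sparse vector has $\|Xu\|^2<\|u\|^2/L$, so $X\notin\rip(k/L,1-1/L)$. Finally, $\log p=O(r\log m)\le n^{1-\ep+o(1)}$, and~\eqref{eq:size} gives $\log L\ge n^{1-11\ep-o(1)}$.
\end{proof}

\subsection{Extension to matrices of other shapes}
Both reductions produce square matrices. Wide matrices are obtained by block-diagonal padding, as in~\cite{KoiZou14,Wee18}.

\begin{prop}
For every fixed $a>0$, Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:large} remain true when a matrix with $p$ columns is required to have at most $p^a$ rows.
\end{prop}
\begin{proof}
Let $X$ be a $p\times p$ matrix produced by one of the reductions, with $p$ large. Fix an integer $j>2/a$, and let $q$ be a power of $4$ with $jp^2\le q<4jp^2$. Following DeVore~\cite{Dev07}, let $D$ be the $q^2\times q^{j+1}$ matrix whose columns are the indicators of the graphs of polynomials of degree at most $j$ over $\mathbb F_q$, scaled by $q^{-1/2}$. Its columns are rational unit vectors with pairwise inner products in $[0,j/q]$. By Gershgorin's theorem, $D\in\rip(p,1/p)$.

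Both reductions have $k\le p$, and $1/p$ is at most $\delta$ in the first and at most $1/L$ in the second. So $X\oplus D$ has the required restricted isometry property whenever $X$ does. A vector that violates~\eqref{eq:rip} for $X$ also does so for $X\oplus D$, once padded with zeros. The new matrix has at most $2q^2$ rows and at least $q^{j+1}$ columns, and its size is polynomial in $p$. In Corollary~\ref{cor:large}(b), the polynomial increase is absorbed by starting from a smaller $\beta$.
\end{proof}

\section{Conclusion}
We have shown that no constant loss in sparsity makes RIP certification tractable, at any fixed $\delta$, unless $\textsc{p}=\np$. We have also shown that the restricted isometry constant is \np-hard to approximate within any factor below $2$. This answers the question of~\cite{Wee18} for the parameter $\lambda_1$.

For $\lambda_2$ the answer is partial. Theorem~\ref{thm:large} makes both gaps very large, but its reduction does not run in polynomial time. Whether Problem~\ref{prob:gap} is \np-hard for all constants $\lambda_1$ and $\lambda_2$ remains open. A natural next step is to find a single $\lambda_2>1$ for which \np-hardness holds with every $\lambda_1$. We have not optimized the exponent $10/11$ in Corollary~\ref{cor:large}.

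\appendix
\section{Proof of Proposition~\ref{prop:subspace}}
The argument is that of~\cite{BRS17}. A label cover instance consists of a regular graph $(V,E)$ and, for each edge $e=vw$, two maps $\pi_{ev},\pi_{ew}:[R]\to[R']$. A labeling $i:V\to[R]$ satisfies $e$ if $\pi_{ev}(i(v))=\pi_{ew}(i(w))$.

\begin{prop}[Smooth label cover~\cite{GRSW16}, as stated in~\cite{BRS17}]\label{prop:slc}
For all $\zeta,\gamma>0$ there are integers $R$, $R'$ and $t$, with $t$ depending only on $\zeta$, such that it is \np-hard to distinguish instances in which some labeling satisfies every edge from instances in which every labeling satisfies less than a $\zeta$ fraction of the edges. The instances have the following properties.
\begin{itemize}
\item For each vertex $v$ and labels $i\ne i'$, at most a $\gamma$ fraction of the edges $e$ at $v$ have $\pi_{ev}(i)=\pi_{ev}(i')$.
\item Every fiber $\pi_{ev}^{-1}(j)$ has at most $t$ elements.
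\item Every set of $a|V|$ vertices spans at least $(a^2/2)|E|$ edges.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:subspace}]
Choose, in this order,
\begin{equation*}
\ell=\frac{2^{12}}{\tau^4}\,,\qquad\zeta=\frac{\tau^4}{256\,\ell^2}\,,\qquad t=t(\zeta)\,,\qquad\gamma=\frac{\tau^4}{256\,t^4\ell^2}\,,
\end{equation*}
and reduce $\phi$ to an instance as in Proposition~\ref{prop:slc}. Let $\cH$ consist of the vectors $b$ with
\begin{equation}\label{eq:constraints}
\sum_{i\in\pi_{ev}^{-1}(j)}b_v(i)=\sum_{i\in\pi_{ew}^{-1}(j)}b_w(i)\qquad\text{for all }e=vw\text{ and }j\in[R']\,.
\end{equation}
A labeling that satisfies every edge gives the vector $b_v=e_{i(v)}$ in $\cH$.

Conversely, suppose that $b\in\cH$ has $\EE_v\|b_v\|^2=1$ and $\EE_v\|b_v\|_\infty>\tau$. We construct a labeling that satisfies a $\zeta$ fraction of the edges. Let
\begin{equation*}
V_0=\{v:\|b_v\|_\infty\ge\tau/4,\ \|b_v\|\le4/\tau\}\,.
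\end{equation*}
The vertices that violate the first condition contribute at most $\tau/4$ to $\EE_v\|b_v\|_\infty$. So do those that violate the second, since for them $\|b_v\|_\infty\le(\tau/4)\|b_v\|^2$. Hence $|V_0|\ge(\tau^2/8)|V|$, and $V_0$ spans at least $(\tau^4/128)|E|$ edges.

For $v\in V_0$, put
\begin{equation*}
I_v=\{i:|b_v(i)|\ge\tau/16\}\,,\qquad I'_v=\{i:|b_v(i)|\ge\tau/(16t)\}\,.
\end{equation*}
Then $1\le|I_v|\le\ell$ and $|I'_v|\le t^2\ell$. Call an edge $e=vw$ inside $V_0$ \emph{good} if $\pi_{ev}$ is injective on $I'_v$ and $\pi_{ew}$ is injective on $I'_w$. By smoothness and a union bound, at most $\gamma t^4\ell^2|E|$ edges inside $V_0$ are not good. At least $(\tau^4/256)|E|$ edges are therefore good.

Let $e=vw$ be good. Choose $i$ with $|b_v(i)|\ge\tau/4$, and let $j=\pi_{ev}(i)$. The other labels in $\pi_{ev}^{-1}(j)$ lie outside $I'_v$, so they contribute at most $\tau/16$ to the left side of~\eqref{eq:constraints}. Both sides thus have absolute value at least $3\tau/16$. On the right side, the labels outside $I'_w$ contribute at most $\tau/16$, and at most one label lies in $I'_w$. That label exists and has $|b_w(\cdot)|\ge\tau/8$, so it belongs to $I_w$.

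Now give each $v\in V_0$ an independent uniform label from $I_v$, and label the other vertices arbitrarily. Each good edge is satisfied with probability at least $\ell^{-2}$. Some labeling therefore satisfies at least a $\zeta$ fraction of the edges, and $\phi$ is satisfiable.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:symmetric} and~\ref{lem:taylor}}
We use the mean central limit theorem~\cite{Gol10}. It gives an absolute constant $C_0$ with the following property. If $Y_1,\dots,Y_R$ are independent and centered, with total variance $\sigma^2>0$, and $Z$ is a standard Gaussian, then every $1$-Lipschitz function $\varphi$ satisfies
\begin{equation}\label{eq:clt}
\Big|\EE\varphi\Big(\sum_iY_i\Big)-\EE\varphi(\sigma Z)\Big|\le\frac{C_0}{\sigma^2}\sum_i\EE|Y_i|^3\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:symmetric}]
We may assume $w\ne0$. Let
\begin{equation*}
\varphi(y)=\big((c+y)^2-2c^2\big)_+-y^2=\max\{2cy-c^2,\,-y^2\}\,.
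\end{equation*}
The sum $\varphi(y)+\varphi(-y)$ is one of the numbers
\begin{equation*}
-2c^2\,,\qquad-(c-y)^2\,,\qquad-(c+y)^2\,,\qquad-2y^2\,,
\end{equation*}
so it is never positive. Hence $\EE\varphi(\sigma Z)\le0$ for every $\sigma$. The branch $-y^2$ is active only when $(c+y)^2\le2c^2$, and then $|y|\le(1+\sqrt2)|c|$. So $\varphi$ is $5|c|$-Lipschitz.

Since $\mu\le1/2$, we have $|\xi_i|\le\mu^{-1/2}$, and thus $\sum_i\EE|w_i\xi_i|^3\le\mu^{-1/2}\|w\|_\infty\|w\|^2$. Applying~\eqref{eq:clt} to $Y=\sum_iw_i\xi_i$ gives $\EE\varphi(Y)\le5C_0|c|\mu^{-1/2}\|w\|_\infty$. The lemma follows because $\EE Y^2=\|w\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
By Taylor's theorem, for each exponent $a$ there is a number $y$ with $|y|\le|x|$ such that
\begin{equation*}
\EE(1+zx)^a=1+\frac{a(a-1)}2\,x^2\,\EE(1+zy)^{a-2}\,.
\end{equation*}
For $a=1+\theta$, Jensen's inequality gives
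\begin{equation*}
\EE(1+zy)^{\theta-1}\le\big(\EE(1+zy)^{-1}\big)^{1-\theta}=(1-y^2)^{\theta-1}\le\frac1{1-x^2}\,.
\end{equation*}
For $a=1-\theta$, the coefficient $a(a-1)=-\theta(1-\theta)$ is negative, and Jensen's inequality gives $\EE(1+zy)^{-1-\theta}\ge1$.
\end{proof}

\end{document}
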